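\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\newcommand{\add}{\mathtt{add}}
\newcommand{\cof}{\mathtt{cof}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\s}{\overline{s}}

\begin{document}

\baselineskip=17pt

\title{Additivity of the ideals of dominated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s=(s_n)$ decrease to zero. A set in a metric space is $\s$-dominated if for every $k$ it has a cover $(E_n)$ with $\diam E_n<s_{kn}$. For $s_n=2^{-n}$ these are the microscopic sets. Kwela proved that the ideal of microscopic subsets of $\R$ has additivity $\omega_1$. In Euclidean spaces this has since been extended to sequences which decrease at least geometrically. We remove the restriction on $s$: in every separable Banach space, and for every $s$, the ideal of $\s$-dominated sets either contains the whole space or has additivity $\omega_1$ and cofinality $\cont$. In $\R^d$ the second case occurs exactly when $\sum s_n^d<\infty$. We obtain the same values in every separable metric space carrying a suitable Frostman measure. We also construct a non-microscopic $G_\delta$-set of reals all of whose compact subsets are microscopic, which answers a question of Zindulka and Nowakowski.
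\end{abstract}

\maketitle

\section{Introduction}

We write $\card(A)$ for the cardinality of $A$ and $\cont$ for the cardinality of $\R$. All metric spaces are separable, and $B(x,r)$ is the open ball with centre $x$ and radius $r$. The letter $s$ always stands for a non-increasing sequence $(s_n)_{n\geq1}$ of positive reals converging to zero.

\begin{definition}[O. Zindulka and P. Nowakowski, \cite{ZN}]
A subset $E$ of a metric space $X$ is \emph{$\s$-dominated} if for every integer $k\geq 1$ there is a cover $(E_n)_{n\geq1}$ of $E$ such that $\diam E_n<s_{kn}$ for all $n$. The family of these sets is denoted by $\D_X(\s)$.
\end{definition}

For $X=\R$ and $s_n=2^{-n}$ one gets the \emph{microscopic} sets of J. Appell (cf. \cite{Appell} and \cite{ADV}). Variants based on other sequences were considered in \cite{Horbaczewska} and \cite{CKMW}. The family $\D_X(\s)$ is closed under subsets and countable unions, and each of its members lies in an $\s$-dominated $G_\delta$-set (cf. \cite{ZN}). It may happen that $X$ itself is $\s$-dominated.

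We are interested in the \emph{additivity} and \emph{cofinality} of these ideals:
\begin{align*}
\add(\mathcal{I})&=\min\Big\{\card(\mathcal{A}):\ \mathcal{A}\subset\mathcal{I}\text{ and }\bigcup\mathcal{A}\notin\mathcal{I}\Big\},\\
\cof(\mathcal{I})&=\min\Big\{\card(\mathcal{A}):\ \mathcal{A}\subset\mathcal{I}\text{ and }\forall_{E\in\mathcal{I}}\,\exists_{A\in\mathcal{A}}\ E\subset A\Big\}.
\end{align*}
For the ideal $\mathcal{N}$ of Lebesgue null sets neither value is decided by ZFC. In contrast, A. Kwela \cite[Theorem 3.2]{Kwela} proved in ZFC that the ideal of microscopic sets has additivity $\omega_1$.

The strongest extension of this theorem known to us is due to O. Zindulka, P. Nowakowski and C. Villanueva-Segovia \cite{ZNV}. They extract from Kwela's construction the notion of an \emph{$s$-Kwela set}, and use such sets to obtain
\begin{equation}\label{eq:values}
\add(\D_X(\s))=\omega_1\qquad\text{and}\qquad\cof(\D_X(\s))=\cont.
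\end{equation}
They find $s$-Kwela sets for every $s$ in suitable Cantor sets and in $c_0$, $\ell^1$ and $\ell^2$. In a class of spaces containing all Euclidean and Banach spaces, they find them when $s$ decreases at least as fast as a geometric sequence. They also show that this method needs some restriction on $s$: there are sequences for which doubling spaces, such as $\R^d$, contain no $s$-Kwela sets.

We prove (\ref{eq:values}) by a different method, which needs only a measure witnessing that $X$ is not $\s$-dominated.

\begin{definition}
An \emph{$s$-Frostman measure} on $X$ is a Borel probability measure $\mu$ with compact support such that
$$\sum_{n\geq1}\ \sup_{x\in X}\mu(B(x,s_n))<\infty.$$
\end{definition}

Our main result says that a space with an $s$-Frostman measure contains $\cont$ many $\s$-dominated $G_\delta$-sets, no uncountably many of which have an $\s$-dominated union (cf. Theorem \ref{main}). This gives (\ref{eq:values}) in the following cases.
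\begin{itemize}
\item $X$ is a separable Banach space and $s$ is any sequence for which $X$ is not $\s$-dominated (cf. Corollary \ref{banach}). For $X=\R^d$ this means that $\sum_n s_n^d<\infty$. Thus on the real line geometric decay is replaced by summability, which is the best possible condition.
\item $X$ is a complete Ahlfors regular space and $s$ is any sequence for which $X$ is not $\s$-dominated (cf. Corollary \ref{regular}).
\item $X$ is analytic and has positive Hausdorff measure for a continuous doubling gauge $h$ with $\sum_n h(s_n)<\infty$ (cf. Corollary \ref{hausdorff}). In particular, Kwela's theorem holds inside every analytic set of positive Hausdorff dimension.
\end{itemize}

Zindulka and Nowakowski \cite{ZN} asked whether every non-microscopic Borel set contains a non-microscopic compact set. Our method shows that it does not. In fact, there is a $G_\delta$ counterexample for every proper ideal $\D_{\R^d}(\s)$ (cf. Theorem \ref{inner}).

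From \cite{Kwela} we keep the idea that each of uncountably many sets should use up a positive proportion of any cover. Kwela achieves this by spacing intervals geometrically. We instead choose sets at random, from a distribution which nearly maximizes a logarithmic integral. The inequality resulting from that maximization is the familiar one for log-optimal portfolios (cf. \cite{BC}). The use of Baire category on the support of a measure goes back to Bartoszy\'nski's analysis of $\add(\mathcal{N})$ (cf. \cite[Section 2.3]{BJ}).

Section \ref{sec:sampling} contains the random construction. In Section \ref{sec:results} we prove the main theorem and its corollaries. Section \ref{sec:examples} treats two spaces without Frostman measures. The first answers the question above. The second shows that, in general metric spaces, it is not enough to assume that $X$ is not $\s$-dominated.

\section{Sampling lemma}
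\label{sec:sampling}

It is convenient to group the members of a cover into levels. Put $r_j=s_{2^j}$ for $j\in\omega$.

\begin{definition}
A \emph{system} in $X$ is a sequence $\V=(\V_j)_{j\in\omega}$, where $\V_j$, the \emph{$j$-th level}, is a finite family of open sets of diameter less than $r_j$. We write
$$\|\V\|=\sup_{j\in\omega}\frac{\card(\V_j)}{2^j},\qquad [\V]=\bigcup_{j\in\omega}\bigcup\V_j,\qquad [\V]_{\leq N}=\bigcup_{j\leq N}\bigcup\V_j.$$
The system \emph{starts after $N$} if $\V_j=\emptyset$ for all $j\leq N$. It is a \emph{$\B$-system} if all its sets belong to the family $\B$. Unions of systems are formed level by level.
\end{definition}

\begin{lemma}
\label{systems}
A set $E\subset X$ is $\s$-dominated if and only if for every $\varepsilon>0$ there is a system $\V$ with $E\subset[\V]$ and $\|\V\|\leq\varepsilon$. If moreover $E$ has compact closure and $\B$ is a base closed under finite unions, then $\V$ can be taken to be a $\B$-system.
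\end{lemma}

\begin{proof}
Let $(E_n)$ cover $E$, with $\diam E_n<s_{2^mn}$. Enlarging the sets slightly, we may assume that they are open. Put the sets $E_n$ with $2^i\leq n<2^{i+1}$ into $\V_{i+m}$. This gives a system with $\|\V\|\leq2^{-m}$.

Conversely, let $k\leq 2^m$, $E\subset[\V]$ and $\|\V\|\leq2^{-m-1}$. Then $\V$ starts after $m$, and $\card(\V_{i+m+1})\leq 2^i$. Adding empty sets if necessary, list $\V_{i+m+1}$ as $E_n$ for $2^i\leq n<2^{i+1}$. Then $\diam E_n<r_{i+m+1}\leq s_{kn}$.

For the last assertion, let $V\in\V_j$. The closure of $V\cap E$ is compact and has diameter less than $r_j$. Hence it lies in a member of $\B$ of diameter less than $r_j$, which can replace $V$.
\end{proof}

For a Borel measure $\mu$ let
$$a_j(\mu)=\sup_{x\in X}\mu(B(x,r_j)).$$
By Cauchy's condensation test, a compactly supported probability measure $\mu$ is $s$-Frostman if and only if $\sum_j2^ja_j(\mu)<\infty$. A set of diameter less than $r_j$ lies in a ball of radius $r_j$, so
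\begin{equation}\label{eq:null}
\mu([\V])\leq\|\V\|\sum_{j\in\omega}2^ja_j(\mu).
\end{equation}
In particular, $\s$-dominated sets are null for every $s$-Frostman measure.

The next lemma is the main tool for Theorems \ref{main} and \ref{inner}. It gives systems of norm at most one, made of arbitrarily small sets, which cannot be covered cheaply even if much larger sets are allowed.

\begin{lemma}[Sampling Lemma]
\label{sampling}
Let $\mu$ be a compactly supported Borel probability measure on $X$, and let $N\in\omega$ satisfy $\sum_{j>N}2^ja_j(\mu)\leq1$. For every $T\geq N$ there are a finite set $I\subset\omega$ with $\min I>T$ and open sets $U_{j,i}$, for $j\in I$ and $i<2^j$, such that $\diam U_{j,i}<r_j$ and
$$\mu\Big(\bigcup_{j\in I}\bigcup_{i<2^j}U_{j,i}\setminus[\V]\Big)>0$$
for every system $\V$ which starts after $N$ and satisfies $\|\V\|\leq2^{-8}$.
\end{lemma}

\begin{proof}
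Write $a_j=a_j(\mu)$. Increasing $T$, we may assume that $\sum_{j>T}2^ja_j\leq\frac14$. In the first two steps we find the distribution of the sets $U_{j,i}$, together with a measure $\nu$ which controls the levels of $\V$ greater than $T$. In the third step we choose the sets so as to control the remaining levels. The last step combines the estimates.

\textbf{Step 1. A variational problem.}

Let $\mathcal{G}$ consist of all functions $g=\sum_{j=T+1}^R2^jg_j$, where $R>T$ is arbitrary and each $g_j$ is a finite convex combination of indicators of open sets of diameter less than $r_j$. The empty set is allowed, so $\mathcal{G}$ is convex. Each $g\in\mathcal{G}$ is bounded and satisfies
\begin{equation}\label{eq:quarter}
\int g\,d\mu\leq\sum_{j>T}2^ja_j\leq\frac14.
\end{equation}
Put $\Phi(g)=\int\log g\,d\mu\in[-\infty,0)$ and $M=\sup_{g\in\mathcal{G}}\Phi(g)$. The support of $\mu$ has a finite cover by open sets of diameter less than $r_{T+1}$. Averaging their indicators, we see that $M>-\infty$.

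Choose $w_n\in\mathcal{G}$ with $\Phi(w_n)$ finite and converging to $M$. Since $\log\cosh$ is even and convex, Jensen's inequality gives
\begin{align*}
\log\cosh\frac{\|\log w_n-\log w_m\|_{L^1(\mu)}}2
&\leq\int\log\frac{w_n+w_m}{2\sqrt{w_nw_m}}\,d\mu\\
&\leq M-\frac{\Phi(w_n)+\Phi(w_m)}2.
\end{align*}
Thus $(\log w_n)$ is a Cauchy sequence in $L^1(\mu)$. Passing to a subsequence, we may assume that $w_n\to w$ almost everywhere, where $w\colon X\to(0,\infty)$ is Borel.

Let $g\in\mathcal{G}$ and $\tau>0$. Since $(w_n+\tau g)/(1+\tau)\in\mathcal{G}$, we have
$$\int\log\Big(1+\frac{\tau g}{w_n}\Big)d\mu\leq M-\Phi(w_n)+\log(1+\tau).$$
By Fatou's lemma, $\int\log(1+\tau g/w)\,d\mu\leq\tau$. Divide by $\tau$, let $\tau\to0$ and use Fatou's lemma again. We obtain
\begin{equation}\label{eq:optimal}
\int\frac gw\,d\mu\leq1\qquad\text{for all }g\in\mathcal{G}.
\end{equation}

\textbf{Step 2. The measure $\nu$.}

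Fix $n$ so large that $f=w_n$ satisfies $\int\min(1,f/w)\,d\mu\geq\frac34$. Write $f=\sum_{j\in I}2^jf_j$ as in the definition of $\mathcal{G}$, where $I=\{T+1,\ldots,R\}$. Define
$$d\nu=\frac{\mathbf{1}_{\{f\leq1\}}}{\max(f,w)}\,d\mu.$$
By (\ref{eq:quarter}) we have $\mu(\{f>1\})\leq\frac14$. Hence
\begin{equation}\label{eq:nu}
\int f\,d\nu\geq\frac12,\qquad\text{and}\qquad\int_Af\,d\nu\leq\mu(A)\ \text{ for all Borel sets }A.
\end{equation}
For $j>T$ let $b_j$ be the supremum of $\nu(W)$ over all open sets $W$ with $\diam W<r_j$. Applying (\ref{eq:optimal}) to finite sums $g=\sum_j2^j\mathbf{1}_{W_j}$, we get
\begin{equation}\label{eq:b}
\sum_{j>T}2^jb_j\leq1.
\end{equation}
In particular, $b_j\leq2^{-T}$ for all $j>T$.

\textbf{Step 3. Choice of the sets $U_{j,i}$.}

The convex combination $f_j$ describes a probability distribution on finitely many open sets. For each pair $\alpha=(j,i)$ with $j\in I$ and $i<2^j$, draw $U_\alpha$ from this distribution, independently of all other draws. The probability space is finite, and $\sum_\alpha\mathbb{P}(x\in U_\alpha)=f(x)$ for every $x$. Let $U=\bigcup_\alpha U_\alpha$. If $f(x)\leq1$, then
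\begin{equation}\label{eq:hit}
\mathbb{P}(x\in U)\geq1-e^{-f(x)}\geq\frac{f(x)}2.
\end{equation}

For $N<l\leq T$ put $c_l=2^{-(l+T)/2}$. Then $c_l\geq2^{-T}$ and
\begin{equation}\label{eq:c}
\sum_{N<l\leq T}2^lc_l=\sum_{N<l\leq T}2^{(l-T)/2}\leq4.
\end{equation}
Call a point $x$ \emph{crowded} if for some $l$ with $N<l\leq T$ we have
$$\sum_\beta\nu(U_\beta\cap B(x,r_l))>3(a_l+c_l).$$
The left-hand side is lower semicontinuous in $x$, so the crowded points form an open set. Let $H$ be the set of points of $U$ which are not crowded.

Fix $x$ and $\alpha$, and put $Y_l=\sum_{\beta\neq\alpha}\nu(U_\beta\cap B(x,r_l))$. The summands are independent and take values in $[0,2^{-T}]$. By (\ref{eq:nu}),
$$\mathbb{E}Y_l\leq\int_{B(x,r_l)}f\,d\nu\leq a_l,$$
so the variance of $Y_l$ is at most $2^{-T}a_l$. Chebyshev's inequality and the bound $(a_l+c_l)^2\geq4a_lc_l$ yield
$$\mathbb{P}(Y_l>3a_l+2c_l)\leq\frac{2^{-T}a_l}{4(a_l+c_l)^2}\leq\frac{2^{(l-T)/2}}{16}.$$
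Since $\nu(U_\alpha)\leq c_l$, the point $x$ can be crowded only if $Y_l>3a_l+2c_l$ for some $l$. This event is independent of $U_\alpha$, and by (\ref{eq:c}) its probability is at most $\frac14$. Summing over $\alpha$, we get
$$\mathbb{P}(x\in U\text{ and $x$ is crowded})\leq\frac{f(x)}4.$$
Together with (\ref{eq:hit}), this shows that $\mathbb{P}(x\in H)\geq f(x)/4$ for $\nu$-almost every $x$. By (\ref{eq:nu}), the expectation of $\nu(H)$ is at least $\frac18$. Fix an outcome with $\nu(H)\geq\frac18$.

\textbf{Step 4. Estimate of $\nu(H\cap[\V])$.}

Let $\V$ be as in the statement, and let $V\in\V_l$. If $l>T$, then $\nu(V)\leq b_l$. If $N<l\leq T$ and $V$ contains a point $x\in H$, then $V\subset B(x,r_l)$. As $x$ is not crowded and $H\subset U$, we get $\nu(V\cap H)\leq3(a_l+c_l)$. Therefore, by (\ref{eq:b}) and (\ref{eq:c}),
$$\nu(H\cap[\V])\leq\|\V\|\Big(3\sum_{N<l\leq T}2^l(a_l+c_l)+\sum_{l>T}2^lb_l\Big)\leq16\|\V\|\leq\frac1{16}.$$
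Thus $\nu(U\setminus[\V])>0$. Since $\nu$ is absolutely continuous with respect to $\mu$, also $\mu(U\setminus[\V])>0$.
\end{proof}

\section{Additivity of the ideals of dominated sets}
\label{sec:results}

Let $\mu$ be an $s$-Frostman measure. For a system $\V$, let $P(\V)$ be the support of the restriction of $\mu$ to the closed set $X\setminus[\V]$. It is a compact subset of $X\setminus[\V]$ which contains $\mu$-almost all points of that set. An open set $O$ meets $P(\V)$ if and only if $\mu(O\setminus[\V])>0$.

\begin{proposition}
\label{family}
Let $\mu$ be an $s$-Frostman measure on $X$, and let $\B$ be a countable base which contains $\emptyset$ and is closed under finite unions. There are $\s$-dominated $G_\delta$-sets $K_z$, for $z\in\{0,1\}^\omega$, with the following property. If $\V$ is a $\B$-system and $\card(\V_j)\leq2^{j-9}$ for all large $j$, then $K_z\cap P(\V)$ is comeager in $P(\V)$ for all but countably many $z$.
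\end{proposition}

\begin{proof}
Write $a_j=a_j(\mu)$. These numbers are positive. Call $t=(Q,N,m,k)$ a \emph{task} if $Q$ is a difference of two members of $\B$, $N\in\omega$, $m$ and $k$ are positive integers, and
$$\sum_{j>N}2^ja_j\leq\mu(Q).$$
In this case the Sampling Lemma applies to $N$ and the normalized restriction of $\mu$ to $Q$. There are countably many tasks. Treating them one after another, we obtain pairwise disjoint finite sets $I_t$ with $\min I_t>\max(N,m2^k)$, and open sets $U_{j,i}$, for $j\in I_t$ and $i<2^j$, as in that lemma.

Identify $\sigma\in\{0,1\}^k$ with an integer less than $2^k$. Let $d_m(i,\sigma)$ be the digit at position $\sigma$ in the expansion of $i$ in base $2^m$. If $j\geq m2^k$ and $i$ is uniformly distributed among the integers $0\leq i<2^j$, then these $2^k$ digits are independent and uniformly distributed. For $z\in\{0,1\}^\omega$ and $m\geq1$ let $G^z_m$ be the union of all sets $U_{j,i}$ such that
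$$j\in I_t\text{ for some task }t=(Q,N,m,k),\qquad\text{and}\qquad d_m(i,z{\restriction}k)=0.$$
Each $j$ belongs to at most one $I_t$, so $G_m^z$ is the union of a system of norm at most $2^{-m}$. By Lemma \ref{systems}, the $G_\delta$-set $K_z=\bigcap_{m\geq1}G_m^z$ is $\s$-dominated.

Now let $\V$ be as in the statement, and put $P=P(\V)$. Fix $m\geq1$ and a set $B\in\B$ which meets $P$. We claim that $G_m^z\cap B\cap P=\emptyset$ for only finitely many $z$.

Choose $L$ with $(1-2^{-m})^L\leq2^{-9}$, and let $z_1,\ldots,z_L$ be distinct. Take $k\geq1$ such that their restrictions to $k$ are distinct. Since $\mu(B\setminus[\V])>0$, there is $N$ such that
$$\sum_{j>N}2^ja_j\leq\mu(B\setminus[\V])\qquad\text{and}\qquad\card(\V_j)\leq2^{j-9}\ \text{ for }j>N.$$
Put $Q=B\setminus[\V]_{\leq N}$. Then $t=(Q,N,m,k)$ is a task. Form a system $\V'$ by keeping the levels of $\V$ greater than $N$ and adding, at each level $j\in I_t$, the sets $U_{j,i}$ with
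$$d_m(i,z_l{\restriction}k)\neq0\qquad\text{for all }l=1,\ldots,L.$$
At most $(1-2^{-m})^L2^j$ sets are added at level $j$. Thus $\V'$ starts after $N$ and $\|\V'\|\leq2^{-8}$. By the choice of the sets $U_{j,i}$, the set
$$Q\cap\bigcup_{j\in I_t}\bigcup_{i<2^j}U_{j,i}\setminus[\V']$$
has positive measure. It is contained in $B\setminus[\V]$, so it meets $B\cap P$. It is also contained in $G_m^{z_1}\cup\ldots\cup G_m^{z_L}$. Hence one of these $L$ sets meets $B\cap P$, which proves the claim.

There are countably many pairs $(m,B)$. So for all but countably many $z$, every set $G^z_m\cap P$ is open and dense in $P$.
\end{proof}

We can now prove the main theorem.

\begin{thm}
\label{main}
Suppose that a metric space $X$ carries an $s$-Frostman measure. Then there are $\s$-dominated $G_\delta$-sets $K_z\subset X$, for $z\in\{0,1\}^\omega$, such that every $\s$-dominated set contains $K_z$ for only countably many $z$. Consequently,
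$$\add(\D_X(\s))=\omega_1\qquad\text{and}\qquad\cof(\D_X(\s))=\cont.$$
\end{thm}

\begin{proof}
Let $\mu$ be an $s$-Frostman measure with support $C$. Take $\B$ and the sets $K_z$ as in Proposition \ref{family}, and let $E$ be $\s$-dominated. By Lemma \ref{systems} and (\ref{eq:null}), there is a $\B$-system $\V$ with $E\cap C\subset[\V]$, $\|\V\|\leq2^{-9}$ and $\mu([\V])<1$. Then $P(\V)$ is a non-empty compact subset of $C\setminus E$. By the Baire category theorem, $K_z$ meets $P(\V)$ for all but countably many $z$. For these $z$ we have $K_z\not\subset E$.

It follows that $\bigcup_{z\in Z}K_z$ is not $\s$-dominated when $Z$ is uncountable. Since $\D_X(\s)$ is a $\sigma$-ideal, its additivity is $\omega_1$. Each member of a cofinal family contains $K_z$ for only countably many $z$, so the family has at least $\cont$ members. On the other hand, the $\s$-dominated $G_\delta$-sets form a cofinal family of cardinality at most $\cont$.
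\end{proof}

A metric space $X$ is \emph{Ahlfors $\alpha$-regular}, where $\alpha>0$, if there are a Borel measure $\lambda$ and a constant $c\geq 1$ such that $c^{-1}r^\alpha\leq\lambda(B(x,r))\leq cr^\alpha$ for all $x\in X$ and $0<r\leq1$. Examples are $\R^d$ with any norm and the ternary Cantor set. In complete spaces of this kind the theorem covers all proper ideals $\D_X(\s)$.

\begin{corollary}
\label{regular}
Let $X$ be a non-empty complete Ahlfors $\alpha$-regular space. If $\sum_ns_n^\alpha<\infty$, then (\ref{eq:values}) holds. Otherwise $X$ is $\s$-dominated.
\end{corollary}

\begin{proof}
If the series converges, then the normalized restriction of $\lambda$ to a compact set of positive measure is an $s$-Frostman measure.

Suppose that it diverges. It suffices to show that each ball $B(x,\frac12)$ is $\s$-dominated. Fix $k$ and put $\rho_n=\frac13\min(1,s_{kn})$. As $s$ is monotone, $\sum_n\rho_n^\alpha=\infty$. For as long as possible, choose
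$$x_n\in B(x,\tfrac12)\setminus\bigcup_{i<n}B(x_i,\rho_i).$$
The balls $B(x_n,\rho_n/2)$ are pairwise disjoint and lie in $B(x,1)$, which has finite measure. Hence the process stops. The balls $B(x_n,\rho_n)$ then cover $B(x,\frac12)$, and their diameters are less than $s_{kn}$.
\end{proof}

\begin{corollary}
\label{banach}
Let $X\neq\{0\}$ be a separable real Banach space. If $X$ has finite dimension $d$ and $\sum_ns_n^d=\infty$, then $X$ is $\s$-dominated. In all other cases (\ref{eq:values}) holds.
\end{corollary}

\begin{proof}
By Corollary \ref{regular} we may assume that $X$ has infinite dimension. Riesz's lemma gives unit vectors $e_1,e_2,\ldots$ at mutual distances at least $1$. For $k\geq1$ choose a positive integer
$$m_k\geq2^k\card\big(\{n:s_n>8^{-k-1}/4\}\big).$$
Let $\mu$ be the distribution of $\sum_{k\geq1}8^{-k}e_{i_k}$, where the indices $i_k$ are independent and uniformly distributed in $\{1,\ldots,m_k\}$. The support of $\mu$ is compact. Two sums whose indices first differ at place $k$ are more than $8^{-k}/2$ apart. Hence a ball of radius at most $8^{-k}/4$ has measure at most $1/m_k$. The terms with $8^{-k-1}/4<s_n\leq8^{-k}/4$ therefore contribute at most $2^{-k}$ to $\sum_n\sup_x\mu(B(x,s_n))$. Only finitely many terms are not of this form, so $\mu$ is $s$-Frostman.
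\end{proof}

\begin{remark}
Take $X=\R$ and $s_n=n^{-p}$. The $\s$-dominated sets are those which, for every $\varepsilon>0$, can be covered by intervals of lengths $\varepsilon n^{-p}$. By Corollary \ref{regular}, this ideal has additivity $\omega_1$ for every $p>1$. The intersection of these ideals over all $p>1$ is the ideal $\mathcal{M}_{\ln}$ of \cite[Section 4]{Kwela}, where it is shown to have additivity $\cont$ under Martin's axiom.
\end{remark}

By a \emph{doubling gauge} we mean a continuous non-decreasing function $h\colon[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that $h(2r)/h(r)$ is bounded for small $r>0$. Let $\mathcal{H}^h$ be the corresponding Hausdorff measure.

\begin{corollary}
\label{hausdorff}
Let $X$ be an analytic metric space. If $\mathcal{H}^h(X)>0$ for a doubling gauge $h$ with $\sum_nh(s_n)<\infty$, then (\ref{eq:values}) holds. In particular, the ideal of microscopic subsets of $X$ has additivity $\omega_1$ and cofinality $\cont$ if $X$ has positive Hausdorff dimension. It is enough that $\mathcal{H}^h(X)>0$, where $h(r)=(\log\frac1r)^{-p}$ for small $r$ and $p>1$.
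\end{corollary}

\begin{proof}
By Howroyd's theorem \cite{Howroyd}, an analytic metric space of positive $\mathcal{H}^h$-measure, with $h$ a doubling gauge, contains a compact set $C$ with $0<\mathcal{H}^h(C)<\infty$. Let $\lambda$ be the restriction of $\mathcal{H}^h$ to $C$. We use the standard density argument. By the $5r$-covering lemma, the set of those $x\in C$ for which $\limsup_{r\to0}\lambda(B(x,r))/h(r)>t$ has $\mathcal{H}^h$-measure at most $c\lambda(C)/t$, where $c$ depends only on $h$. Hence for some $t,\delta>0$ the compact set
$$C'=\{x\in C:\lambda(B(x,r))\leq th(r)\text{ for all }0<r<\delta\}$$
has positive measure. For all $y\in X$ and $r<\delta/2$ we have $\lambda(C'\cap B(y,r))\leq th(2r)$. Thus the normalized restriction of $\lambda$ to $C'$ is $s$-Frostman.
\end{proof}

\section{Some spaces without Frostman measures}
\label{sec:examples}

Our first example answers the question of Zindulka and Nowakowski: take $d=1$ and $s_n=2^{-n}$ below. By (\ref{eq:null}) the set $G$ carries no $s$-Frostman measure, so the example also shows that the hypothesis of Theorem \ref{main} is not necessary.

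\begin{thm}
\label{inner}
If $\sum_ns_n^d<\infty$, then there is a $G_\delta$-set $G\subset[0,1]^d$ which is not $\s$-dominated, although all its compact subsets are. Moreover, $\add(\D_G(\s))=\omega_1$ and $\cof(\D_G(\s))=\cont$.
\end{thm}

\begin{proof}
Let $\lambda$ be Lebesgue measure and put $a_j=a_j(\lambda)$, so that $\sum_j2^ja_j<\infty$. Let $\B$ consist of all finite unions of bounded open boxes with rational vertices. The ring of sets $\mathcal{Q}$ generated by $\B$ is countable and invariant under rational translations.

\textbf{Step 1. Construction of $G$.}

For $k\geq1$ divide $[0,1]^d$ into congruent dyadic cubes of diameter less than $r_{2k}$ and volume at most $8^{-k}$. Let $\mathcal{C}_k$ be the family of their interiors. A \emph{$k$-task} $t$ consists of a set $Q\in\mathcal{Q}$, a number $N\in\omega$, distinct cubes $C_l\in\mathcal{C}_k$ and vectors $v_l\in\mathbb{Q}^d$, for $l<2^k$, such that
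$$\sum_{j>N}2^ja_j\leq\lambda(Q)\qquad\text{and}\qquad Q+v_l\subset C_l\ \text{ for all }l<2^k.$$
For each $k$ and each $k$-task $t$, apply the Sampling Lemma to $N$ and the normalized restriction of $\lambda$ to $Q$. We obtain sets $U_{j,i}$ for $j\in I_t$ and $i<2^j$. As there are countably many tasks, we can arrange that all sets $I_t$ are pairwise disjoint and that $\min I_t>\max(N,k)$. Distribute the sets $U_{j,i}$ among the cubes of the task by putting
$$U'_{j,i}=(U_{j,i}+v_l)\cap C_l,\qquad\text{where }l=i\bmod2^k.$$
Let $O_{k,n}$ be the union of all sets $U'_{j,i}$ which come from $k$-tasks and have $j>n$. Define
$$G=\bigcap_{k\geq1}\bigcap_{n\in\omega}O_{k,n}.$$

\textbf{Step 2. Compact subsets of $G$.}

Let $K\subset G$ be compact and fix $k$. The cubes in $\mathcal{C}_k$ are open, pairwise disjoint and cover $K$, so $K\cap C$ is compact for each $C\in\mathcal{C}_k$. At level $j$, at most $2^{j-k}$ of the sets $U'_{j,i}$ coming from $k$-tasks meet $C$. Hence, for every $n$, the set $K\cap C$ is covered by a system of norm at most $2^{-k}$ which starts after $n$ and has only finitely many non-empty levels. Treating the cubes one by one, we can choose these systems so that no level is used twice. Their union covers $K$ and has norm at most $2^{-k}$. Thus $K$ is $\s$-dominated.

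\textbf{Step 3. Bad cubes.}

Fix a $\B$-system $\V$ with $\|\V\|\leq2^{-10}$. Call a $\B$-system $\W$ \emph{thin} if $\card(\W_j)/2^j\to0$. Call a cube $C\in\mathcal{C}_k$ \emph{bad} if there are $n\in\omega$, a thin system $\W$ and a set $B\in\B$ with closure contained in $C$, such that the set $A=B\setminus([\V]\cup[\W])$ satisfies
$$\lambda(A)>0\qquad\text{and}\qquad\lambda(A\cap O_{k,n})=0.$$
We claim that fewer than $2^k$ cubes in $\mathcal{C}_k$ are bad.

Suppose that $C_l$, for $l<2^k$, are distinct bad cubes, with witnesses $\W^l$, $B_l$ and $A_l$. The sets $O_{k,n}$ decrease with $n$, so one $n$ serves for all $l$. The measure of
$$Z=\bigcap_{l<2^k}(A_l-v_l)$$
depends continuously on the vectors $v_l$, and it is positive when each $v_l$ is a density point of $A_l$. So we can fix rational vectors $v_l$ with $\lambda(Z)>0$. Choose $N\geq n$ so large that:
\begin{itemize}
\item $\sum_{j>N}2^ja_j\leq\lambda(Z)$;
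\item the distance between any two of the sets $B_l$ exceeds $r_N$;
\item $\sum_{l<2^k}\card(\W^l_j)\leq2^{j-10}$ for all $j>N$.
\end{itemize}
The set
$$Q=\bigcap_{l<2^k}\Big(\big(B_l\setminus([\V]_{\leq N}\cup[\W^l]_{\leq N})\big)-v_l\Big)$$
belongs to $\mathcal{Q}$ and contains $Z$. Hence $Q$, $N$, $(C_l)$ and $(v_l)$ form a $k$-task $t$.

Define a system $\V'$ starting after $N$ as follows. For $j>N$, let $\V'_j$ consist of the sets $V-v_l$, where $l<2^k$ and either $V\in\W^l_j$, or $V\in\V_j$ and $V$ meets $B_l$. A member of $\V_j$ meets at most one $B_l$, so $\|\V'\|\leq2^{-9}$. By the Sampling Lemma, there are $j\in I_t$ and $i<2^j$ such that $S=Q\cap U_{j,i}\setminus[\V']$ has positive measure. For $l=i\bmod2^k$, the definitions of $Q$ and $\V'$ give
$$S+v_l\subset A_l\cap U'_{j,i}\subset A_l\cap O_{k,n}.$$
The last set is null, and this contradiction proves the claim.

\textbf{Step 4. The set $G$ is not $\s$-dominated.}

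Let $\mu$ be the restriction of $\lambda$ to $[0,1]^d$, and let the sets $K_z$ be given by Proposition \ref{family} for $\mu$ and $\B$. Let $E\subset[0,1]^d$ be $\s$-dominated. Choose a $\B$-system $\V$ with $E\subset[\V]$, $\|\V\|\leq2^{-10}$ and $\lambda([\V])\leq\frac13$. Let $\W$ be the system whose level $2k$, for $k\geq1$, consists of the cubes in $\mathcal{C}_k$ which are bad for $\V$, the other levels being empty. By Step 3, $\W$ is thin and $\lambda([\W])\leq\sum_{k\geq1}2^k8^{-k}=\frac13$. Thus $F=[0,1]^d\setminus([\V]\cup[\W])$ has positive measure, and $P=P(\V\cup\W)$ is a non-empty compact set disjoint from $E$.

We check that each $O_{k,n}\cap P$ is dense in $P$. If an open set $O$ meets $P$, then $\lambda(O\cap F)>0$. So there is $B\in\B$ with $B\subset O$ and $\lambda(B\cap F)>0$ whose closure lies in a cube $C\in\mathcal{C}_k$. This cube meets $F$, hence it is not bad. Therefore $\lambda(B\cap F\cap O_{k,n})>0$, and $O_{k,n}$ meets $O\cap P$.

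It follows that $G\cap P$ is comeager in $P$. By Proposition \ref{family}, applied to $\V\cup\W$, so is $K_z\cap P$ for all but countably many $z$. Hence $E$ contains $K_z\cap G$ for only countably many $z$. In particular, $G$ is not $\s$-dominated. The additivity and cofinality of $\D_G(\s)$ are now obtained as in Theorem \ref{main}.
\end{proof}

The second example shows that the hypothesis of Theorem \ref{main} cannot be weakened to $X\notin\D_X(\s)$. The space is of the kind introduced by R. O. Davies and C. A. Rogers \cite{DR}. The covering argument is the one that T. Goto \cite{Goto} uses for the null ideal of their Hausdorff measure.

\begin{proposition}
\label{DRspace}
There are a compact metric space $X$ and a sequence $s$ such that $X$ is not $\s$-dominated and $\add(\D_X(\s))\geq\add(\mathcal{N})$. In particular, this additivity equals $\cont$ under Martin's axiom.
\end{proposition}

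\begin{proof}
We define numbers $0=n_0<n_1<\ldots$ and finite graphs $\Gamma_1,\Gamma_2,\ldots$ recursively. Put $p_k=\prod_{1\leq i<k}\card(\Gamma_i)$, and let $n_k>n_{k-1}$ be a power of two with $n_k\geq k^2p_k$. The vertices of $\Gamma_k$ are the $n_k$-element subsets of a set with $3n_k$ elements, and two vertices are adjacent if they are disjoint. By Lov\'asz's theorem \cite{Lovasz}, $\Gamma_k$ has chromatic number $n_k+2$. The vertices containing a given element form an independent set, and each vertex lies in one third of these sets. So for any non-negative weights on $\Gamma_k$, some independent set carries at least one third of the total weight.

Let $X=\prod_{k\geq1}\Gamma_k$. If $x$ and $y$ first differ at coordinate $k$, let their distance be $2^{-k+1}$ when $x(k)$ and $y(k)$ are adjacent, and $2^{-k}$ otherwise. This is a metric inducing the product topology. A \emph{$k$-block} is a set of the form
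$$\{x\in X:(x(1),\ldots,x(k-1))=u\text{ and }x(k)\in H\},$$
where $H\subset\Gamma_k$ is independent. We call $u$ its \emph{stem}. A set has diameter less than $2^{-k+1}$ if and only if it lies in a $k$-block, and then its diameter is at most $2^{-k}$. Let $s$ be a decreasing sequence with $2^{-k}<s_n<2^{-k+1}$ for $n_{k-1}<n\leq n_k$. By Lemma \ref{systems}, a set is $\s$-dominated if and only if, for every $\varepsilon>0$, it has a cover by blocks which uses at most $\varepsilon n_k$ $k$-blocks for each $k$.

Given at most $n_k$ $k$-blocks for each $k$, choose $x(k)$ outside the independent sets defining them. Then $x$ is not covered, so $X$ is not $\s$-dominated.

Next, let $\mathcal{F}_k$ be a family of at most $kn_k$ $k$-blocks, for each $k$. We claim that $\limsup_k\bigcup\mathcal{F}_k$ is $\s$-dominated. For $u\in\prod_{1\leq i<k}\Gamma_i$, give each $v\in\Gamma_k$ the weight equal to the number of blocks in $\mathcal{F}_{k+1}$ with stem $(u,v)$. Some $k$ independent sets carry all but a fraction $(2/3)^k$ of this weight. Hence at most $kp_k\leq n_k/k$ $k$-blocks cover all but at most $(2/3)^k(k+1)n_{k+1}$ members of $\mathcal{F}_{k+1}$. Make this replacement for every $k$. We get families $\mathcal{F}'_k$ of $k$-blocks with
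$$\frac{\card(\mathcal{F}'_k)}{n_k}\to0\qquad\text{and}\qquad\limsup_k\bigcup\mathcal{F}_k\subset\limsup_k\bigcup\mathcal{F}'_k.$$
The tails of the sequence $(\mathcal{F}'_k)$ are the covers required for the claim.

Finally, let $E$ be $\s$-dominated. Joining its covers for $\varepsilon=2^{-m}$, $m\geq1$, we get families $\varphi_E(k)$ of at most $n_k$ $k$-blocks with $E\subset\limsup_k\bigcup\varphi_E(k)$. Bartoszy\'nski's theorem (cf. \cite[Section 2.3]{BJ}) states that for fewer than $\add(\mathcal{N})$ functions $\varphi$ from $\omega$ to a fixed countable set, there are sets $S(k)$ with $\card(S(k))\leq k$ such that each $\varphi$ satisfies $\varphi(k)\in S(k)$ for all large $k$. Apply it to fewer than $\add(\mathcal{N})$ functions $\varphi_E$. We may assume that each member of $S(k)$ is a family of at most $n_k$ $k$-blocks. For $\mathcal{F}_k=\bigcup S(k)$, the $\s$-dominated set $\limsup_k\bigcup\mathcal{F}_k$ contains all the given sets $E$.
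\end{proof}

\begin{remark}
The space in Proposition \ref{DRspace} is not doubling. We do not know whether (\ref{eq:values}) holds for every analytic set $X\subset\R^d$ which is not $\s$-dominated, even when $s_n=2^{-n}$.
\end{remark}

\begin{thebibliography}{99}

\normalsize
\baselineskip=17pt

\bibitem{Appell}
J. Appell,
\emph{Insiemi ed operatori ``piccoli'' in analisi funzionale},
Rend. Istit. Mat. Univ. Trieste, {\bf 33}, (2001), 127--199.

\bibitem{ADV}
J. Appell, E. D'Aniello, M. V\"{a}th,
\emph{Some remarks on small sets},
Ric. Mat., {\bf 50}, (2001), 255--274.

\bibitem{BJ}
T. Bartoszy\'nski, H. Judah,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, Wellesley, 1995.

\bibitem{BC}
R. Bell, T. M. Cover,
\emph{Game-theoretic optimal portfolios},
Management Sci., {\bf 34}, (1988), 724--733.

\bibitem{CKMW}
K. Czudek, A. Kwela, N. Mro\.{z}ek, W. Wo{\l}oszyn,
\emph{Ideal-like properties of generalized microscopic sets},
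Acta Math. Hungar., {\bf 150}, (2016), 269--285.

\bibitem{DR}
R. O. Davies, C. A. Rogers,
\emph{The problem of subsets of finite positive measure},
Bull. London Math. Soc., {\bf 1}, (1969), 47--54.

\bibitem{Goto}
T. Goto,
\emph{The additivity of a certain Hausdorff measure can differ from that of the Lebesgue measure},
preprint, (2026), arXiv:2610.08549.

\bibitem{Horbaczewska}
G. Horbaczewska,
\emph{Microscopic sets with respect to sequences of functions},
Tatra Mt. Math. Publ., {\bf 58}, (2014), 137--144.

\bibitem{Howroyd}
J. D. Howroyd,
\emph{On dimension and on the existence of sets of finite positive Hausdorff measure},
Proc. London Math. Soc. (3), {\bf 70}, (1995), 581--604.

\bibitem{Kwela}
A. Kwela,
\emph{Additivity of the ideal of microscopic sets},
Topology Appl., {\bf 204}, (2016), 51--62; arXiv:1505.06756.

\bibitem{Lovasz}
L. Lov\'asz,
\emph{Kneser's conjecture, chromatic number, and homotopy},
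J. Combin. Theory Ser. A, {\bf 25}, (1978), 319--324.

\bibitem{ZN}
O. Zindulka, P. Nowakowski,
\emph{Dominated sets, microscopic sets and Hausdorff measures},
preprint, (2026), arXiv:2603.20050.

\bibitem{ZNV}
O. Zindulka, P. Nowakowski, C. Villanueva-Segovia,
\emph{More on dominated and microscopic sets},
preprint, (2026), arXiv:2609.39942.

\end{thebibliography}
\end{document}
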